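\documentclass[a4paper]{article}
\usepackage{amsmath, amsthm, amssymb, enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\def\Cl{\mathcal{C}}
\def\Lr{\mathcal{L}}
\def\N{\mathbb{N}}
\def\PP{\mathbb{P}}
\def\cont{\mathfrak{c}}
\def\covM{\mathrm{cov}(\mathcal{M})}

\begin{document}
\title{Aggregation of hypotheses and the independence of the fundamental theorem of statistical learning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask whether a class of Borel sets with finite Vapnik--Chervonenkis dimension must be PAC learnable, when no measurability is assumed of the class as a whole. By cutting the space of samples into disjoint pieces which support the possible sample laws, we show that it must if $\covM=\cont$. We then construct a model of ZFC containing a class of $F_\sigma$ sets, of dimension one, which cannot be learned by any rule, even an improper and randomised one. The fundamental theorem of statistical learning for Borel concepts is therefore independent of ZFC, which answers a question of Pestov.
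\end{abstract}

\section{Introduction}
The most basic problem in statistical learning is to recover an unknown set from finitely many random points, each labelled according to whether it lies in the set. We know a class $\Cl$ to which the set belongs, but nothing about the distribution of the points. The fundamental theorem of the subject, due to Vapnik and Chervonenkis \cite{VC} and Blumer et al.\ \cite{BEHW}, says that the problem can be solved, in the `probably approximately correct' (PAC) sense, exactly when $\Cl$ has finite VC dimension.

For a countable class this statement needs no qualification. For an uncountable class the usual proof applies Fubini's theorem to a set which need not be measurable, even when every member of $\Cl$ is Borel. The difficulty can be seen as one of aggregation. Under any one distribution, $\Cl$ can be approximated by a countable subclass. A learning rule, however, is a single function, which must serve an uncountable family of sample laws with no dominating measure.

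The usual response is to assume that $\Cl$ is `well-behaved'; see \cite{BEHW}, Krapp and Wirth \cite{KW} and Gupta \cite{Gupta}. Every rule which returns a member of $\Cl$ agreeing with the sample then succeeds. Without such an assumption, some of these rules may fail. This was shown under the continuum hypothesis in \cite{BEHW}, following Durst and Dudley \cite{DD} (see also Ben-David \cite{BD}), and recently in ZFC by Campos, Fernandes and Rodrigues \cite{CFR}. These results exhibit one bad rule, and leave open whether there is always a good one.

Pestov \cite{Pestov} takes another route, restricting the set theory instead of the class. He shows that under Martin's Axiom every class of Borel sets with finite VC dimension is learnable, and asks how far his results remain true in ZFC. Learnability is known to be undecidable in some other models of learning, for example for the maximisation problem of Ben-David et al.\ \cite{BHMSY}, and for deterministic proper learning from positive examples (Ben-David, Mansouri and Mehrotra \cite{BMM}). These results do not address ordinary PAC learning of sets.

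In this paper we show that Pestov's theorem cannot be proved in ZFC. Our positive result is phrased using the `Hahn property' of Cohen \cite{Cohen}, by which objects given separately under a nondominated family of measures are glued along a common system of disjoint supports. We shall see that a version of this property for sample laws produces a learning rule, and that it holds if $\covM=\cont$, which is strictly weaker than Martin's Axiom (Theorem \ref{thm:positive}). We shall then force a class of VC dimension one whose sample laws cannot be separated in this way, because every support of a new law contains samples which are already spoken for. For this class no rule can be guaranteed to do appreciably better than guessing, even if it is randomised and may return arbitrary sets (Theorem \ref{thm:negative}).

\section{Learning rules}
Let $\Omega$ be a Cantor space. As every standard Borel space is Borel isomorphic to a Borel subset of $\Omega$, this loses no generality. Measures are Borel probability measures, identified with their completions, and $\theta^*$ denotes outer measure. Logarithms are to base $2$, and `almost all $n$' means all but finitely many.

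\begin{definition}
A \emph{concept class} is a nonempty family $\Cl$ of universally measurable subsets of $\Omega$. Its \emph{VC dimension} is the supremum of the sizes of the finite sets $X$ such that every subset of $X$ has the form $X\cap C$ with $C\in\Cl$.
\end{definition}

The space of labelled samples of size $m$ is $\Sigma_m=(\Omega\times\{0,1\})^m$. For a measure $\theta$ and a target $C\in\Cl$, let $\theta_C$ be the law of $(x,I_C(x))$ when $x$ has law $\theta$. We write $\Theta_m$ for the family of all the product measures $\theta_C^m$. A set $H$ is \emph{consistent} with a sample $(x_k,y_k)_{k\leq m}$ if $I_H(x_k)=y_k$ for all $k$, and its \emph{error} is $\theta^*(H\triangle C)$.

\begin{definition}\label{def:pac}
A \emph{learning rule} is any map $\Lr$ taking a sample and a seed in $2^\N$ to a subset of $\Omega$. It is \emph{deterministic} if it ignores the seed, and \emph{proper} if its values lie in $\Cl$. We say $\Lr$ \emph{learns} $\Cl$ if for all $\epsilon,\delta>0$, and all sufficiently large $m$, the following holds for every $\theta$ and every $C\in\Cl$: when the sample has law $\theta^m_C$ and the seed is independent and uniform, the output of $\Lr$ has error at most $\epsilon$ with inner probability at least $1-\delta$.
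\end{definition}

\begin{remark}
Inner probability is also used in \cite{KW}. In \cite{Pestov}, rules must in addition be proper and deterministic, and have measurable error. Our positive result meets these stronger requirements, while our negative result applies to every rule allowed by Definition \ref{def:pac}.
\end{remark}

We shall need the classical estimate only for countable classes.

\begin{theorem}[See {\cite[Appendix A2]{BEHW}}]\label{thm:vc}
Let $\Cl$ have VC dimension at most $d$, where $d\geq1$, let $\Cl_0\subseteq\Cl$ be countable, and let $m\geq\max(d,8/\epsilon)$. For any $\theta$ and $C\in\Cl$, the $\theta_C^m$-probability that some member of $\Cl_0$ with error greater than $\epsilon$ is consistent with the sample is at most
\begin{equation}\label{eq:vc}
2(2em/d)^d\,2^{-\epsilon m/2}.
\end{equation}
\end{theorem}

\section{Aggregating hypotheses}
The following property is modelled on \cite[Lemma 3]{Cohen}, where each measure in a family is carried by countably many sets from one disjoint collection.

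\begin{definition}[Hahn property]
We say $\Cl$ has the \emph{Hahn property} if, for each $m$, there are disjoint sets $S_\phi\subseteq\Sigma_m$ and concepts $C_\phi\in\Cl$, indexed by some set $\Phi$, such that
\begin{enumerate}[(i)]
\item $C_\phi$ is consistent with every sample in $S_\phi$, and
\item for each $P\in\Theta_m$, all the sets $S_\phi$ are $P$-measurable, and the union of countably many of them supports $P$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:aggregate}
A class with finite VC dimension and the Hahn property is learned by a proper deterministic rule with measurable error, whose failure probability is bounded by (\ref{eq:vc}).
\end{lemma}
\begin{proof}
Let $\Lr=C_\phi$ on $S_\phi$, and let $\Lr$ be a fixed concept elsewhere. Given $P=\theta^m_C$, take a countable $\Phi_0$ such that $\bigcup_{\phi\in\Phi_0}S_\phi$ supports $P$. The error is constant on each $S_\phi$, so is $P$-measurable. Almost surely the output is a consistent member of $\{C_\phi\}_{\phi\in\Phi_0}$, so Theorem \ref{thm:vc} applies.
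\end{proof}

Recall that $\cont=2^{\aleph_0}$, and that $\covM$ is the least number of nowhere dense sets which cover $\N^\N$. The next lemma is a form of a result of Bartoszy\'nski and Shelah \cite{BS}.

\begin{lemma}\label{lem:compact}
Let $P$ be a measure on $\Sigma_m$, and $\mathcal K$ a family of fewer than $\covM$ compact sets. Then $\bigcup\mathcal K$ differs by a $P$-null set from the union of a countable subfamily.
\end{lemma}
\begin{proof}
Take a countable subfamily whose union $E$ has maximal measure, and an open $O\supseteq E$ with $P(O\setminus E)<\delta$. For $K\in\mathcal K$, the set $K\setminus O$ is compact and null. List the clopen sets of measure less than $\delta2^{-k}$ as $\{U_{k,j}\}_{j\in\N}$, allowing repetitions. For each $K$, the set of $g\in\N^\N$ such that $K\setminus O\subseteq U_{k,g(k)}$ for some $k$ is open and dense. Some $g$ lies in all of these sets, so $\bigcup\mathcal K\setminus E$ has outer measure at most $3\delta$.
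\end{proof}

Pestov's rule returns the first consistent concept in a well-ordering of $\Cl$. We shall well-order compact supports instead.

\begin{theorem}\label{thm:positive}
If $\covM=\cont$, then every concept class has the Hahn property. Hence every class of finite VC dimension is learned by a proper deterministic rule.
\end{theorem}
\begin{proof}
Let $\Phi$ consist of the compact sets $\phi\subseteq\Omega\times\{0,1\}$ which lie in the graph of $I_C$ for some $C\in\Cl$, and choose such a concept $C_\phi$ for each. Well-order $\Phi$ in type at most $\cont$, and put
\[S_\phi=\phi^m\setminus\bigcup_{\psi\prec\phi}\psi^m.\]
These sets are disjoint and satisfy (i). Fix $P=\theta_C^m$. By Lemma \ref{lem:compact}, the union above is almost equal to a countable subunion, so $S_\phi$ is measurable. Let $S$ be the union of the countably many $S_\phi$ with positive measure. Using the countable subunions again, induction along $\prec$ gives $P(\phi^m\setminus S)=0$ for every $\phi$. By inner regularity there are $\phi\in\Phi$ with $\theta_C(\phi)$ arbitrarily close to $1$, so $P(S)=1$.
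\end{proof}

If we leave standard Borel spaces, aggregation can fail simply because there are more targets than samples. The following example is not needed later, but it is the model for our construction.

\begin{example}\label{ex:tree}
Let $\xi$ be the least cardinal with $2^\xi>\cont$. It has uncountable cofinality, and the tree $2^{<\xi}$ has $\cont$ nodes. Take this tree as the domain, its cofinal branches as concepts, and the $\sigma$-algebra they generate. For each measurable $H$, exactly one of $H$ and $H^c$ is covered by countably many branches; put $\lambda(H)=0$ or $1$ accordingly. For a branch $C$, let $P_C(H)$ be $1$ if $H$ contains a final segment of $C$, and $0$ otherwise.

A rule with measurable outputs has at most $\cont$ of them. Choosing a countable cover as above for each, we find a branch $C$ which appears in no cover. Then $P_C(H)=\lambda(H)$ for every output $H$, so under $\frac12(P_C+\lambda)$ the error is always $\frac12$.
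\end{example}

\section{A generic class of dimension one}
There are only as many Borel sets as samples, so the counting in Example \ref{ex:tree} cannot be used directly. We shall instead add many concepts by forcing, in such a way that the samples from the ground model still determine whether a rule succeeds. Our forcing uses the `bigness' and `halving' methods of creature forcing \cite{RS, KS}, but we shall prove the facts we need. For general background on forcing see \cite{Kunen}.

\subsection{The concepts}
We first fix some rapidly growing constants. Let $\pi_0=1$. Given $\pi_n$, put $Q_n=(n+1)^2\pi_n$ and $R_n=2^{(n+1)Q_n}$. Choose an even integer $c_n\geq\pi_n+n+100$ so large that
\[W_n:=c_n^{\,8^{R_n+1}}\quad\text{satisfies}\quad 20\log W_n\leq c_n.\]
Take finite sets $J_n$ of \emph{positions} and $F_n$ of \emph{values}, and define $Z_n$ and $\pi_{n+1}$, by
\[|J_n|=W_n^2,\qquad |F_n|=W_n^{20},\qquad Z_n=F_n^{J_n},\qquad \pi_{n+1}=\pi_n|Z_n|^{W_n}.\]
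In particular $\log|F_n|\leq c_n$.

From now on $\Omega=\prod_n(J_n\times F_n)$. Each $z\in Z:=\prod_nZ_n$ gives an $F_\sigma$ set
\[C_z=\{(i_n,v_n)_{n}\in\Omega: v_n=z(n)(i_n)\text{ for almost all }n\}.\]
For $N\in\N$ we define two product measures $\lambda_N$ and $P_{z,N}$ on $\Omega$. For $n<N$, both have as their $n$th factor the point mass at a fixed element of $J_n\times F_n$. For $n\geq N$, the factor of $\lambda_N$ is uniform, while that of $P_{z,N}$ is the law of $(i,z(n)(i))$ with $i$ uniform. Then $P_{z,N}(C_z)=1$ and $\lambda_N(C_z)=0$. The distributions which will defeat the learner are
\[\theta_{z,N}=\tfrac12(P_{z,N}+\lambda_N).\]

\subsection{The forcing}
Let $\kappa=\cont^+$. We shall add $z_\alpha\in Z$ for each \emph{coordinate} $\alpha\in\kappa$. An element $s\in Z_n^a$ assigns a value $s_\alpha(i)$ to each \emph{cell} $(\alpha,i)\in a\times J_n$. The \emph{density} of a subset of a finite set is its uniform measure, and $\subseteq^*$ and $=^*$ denote inclusion and equality up to finite sets.

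\begin{definition}\label{def:condition}
A \emph{condition} $p\in\PP$ consists of a countable set $a\subseteq\kappa$ and, for each level $n$, a triple $(a_n,S_n,D_n)$, with the following properties.
\begin{enumerate}[(i)]
\item The set $a_n\subseteq a$ of \emph{active} coordinates is finite, and each $\alpha\in a$ is active at almost all levels.
\item The set $S_n\subseteq Z_n^a$ is nonempty, and all its members agree on $a\setminus a_n$. We may therefore regard it as a subset of $Z_n^{a_n}$, with density $\delta_n$.
\item Define the \emph{weight} $w_n$ and the real number $d_n\geq0$ by
\[w_n=\max\{c_n,\,|a_n|,\,\log(1/\delta_n)\}=c_n^{\,8^{d_n}}.\]
Then $D_n$ is a real number with $d_n<D_n\leq R_n$, and the \emph{norm} $Q_n^{-1}\log(D_n-d_n)$ tends to infinity.
\item If $\alpha\neq\beta$ are in $a_n$, and the cells $(\alpha,i)$ and $(\beta,i)$ agree in some member of $S_n$, then both cells are constant on $S_n$.
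\item For each $\alpha\in a$, the \emph{agreement sets}
\[A(\alpha,\beta)=\{(n,i): s_\alpha(i)=s_\beta(i)\text{ for all }s\in S_n\},\qquad\beta\in a\setminus\{\alpha\},\]
form a chain under $\subseteq^*$, which we call the \emph{chain of $\alpha$}.
\end{enumerate}
We use superscripts to indicate the condition. Let $K^p=\prod_nS_n$, viewed as a subset of $Z^a$, and let $\mu^p$ be the product of the uniform measures on the $S_n$. We write $q\leq p$ if $a^q\supseteq a^p$, every member of $K^q$ restricts to a member of $K^p$, and $a_n^q\supseteq a_n^p$ and $D_n^q\leq D_n^p$ for almost all $n$.
\end{definition}

The weakest condition has $a=\emptyset$ and $D_n=R_n$. We shall use the following observations repeatedly.
\begin{itemize}
\item We always have $w_n^8\leq W_n$. Replacing $w_n$ by at most $w_n^8$ increases $d_n$ by at most $1$. If this is done at almost all levels, the norm still tends to infinity.
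\item To \emph{freeze} level $n$ is to replace $S_n$ by a singleton subset and $a_n$ by $\emptyset$, which gives $d_n=0$. If (iv) or the inequality $d_n<D_n$ fails at finitely many levels, we repair this by freezing them. For $s\in\prod_{l<n}S_l$, we write $p\wedge s$ for the result of freezing the levels below $n$ at $s$.
\item By (i) and (iv), for $z\in K^p$ the set of $(n,i)$ where $z_\alpha$ and $z_\beta$ agree is $=^*A^p(\alpha,\beta)$. Hence agreement sets do not change, up to finite sets, when we extend a condition. Shrinking the sets $S_n$ preserves (iv) and (v).
\item If $q\leq p$, then $w_n^q\geq w_n^p$ whenever $a_n^q\supseteq a_n^p$.
\end{itemize}

Any $\alpha\notin a$ can be added to a condition. Make it active at every level, and give it all those values in $Z_n$ which differ, at each position, from the other active coordinates. This excludes a fraction at most $|J_n||a_n|/|F_n|\leq\frac12$, so weights increase by at most $1$, and the new agreement sets are finite. It remains only to freeze finitely many levels.

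A generic filter therefore determines a point $\dot z\in Z^\kappa$, and $p$ forces $\dot z|_{a^p}\in K^p$. By absoluteness, $p$ forces $\dot z|_{a^p}\in B$ whenever $B\supseteq K^p$ is Borel. Our concept class is
\[\Cl=\{C_{\dot z_\alpha}:\alpha\in\kappa\}.\]

\begin{lemma}\label{lem:dimension}
It is forced that $\Cl$ has VC dimension at most one.
\end{lemma}
\begin{proof}
If $x=(i_n,v_n)_n$ lies in $C_{\dot z_\alpha}$, then it lies in $C_{\dot z_\beta}$ exactly when $\dot z_\alpha$ and $\dot z_\beta$ agree at $(n,i_n)$ for almost all $n$. By (v), the sets $C_{\dot z_\alpha}\cap C_{\dot z_\beta}$, for fixed $\alpha$, are linearly ordered by inclusion. So if one concept contains both $x$ and $x'$, we cannot obtain both $\{x\}$ and $\{x'\}$ as traces on $\{x,x'\}$.
\end{proof}

\subsection{Sets of positive measure}
The next lemma allows us to construct conditions by probabilistic arguments.

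\begin{lemma}\label{lem:product}
For each $n$, let $\nu_n$ be a measure on a set $T_n$ with $|T_n|\leq|Z_n|^{W_n}$. Let $B\subseteq\prod_nT_n$ be Borel, with product measure greater than $\rho>0$. Then there are $T_n'\subseteq T_n$ such that
\[\prod_nT_n'\subseteq B\quad\text{and}\quad\nu_n(T_n')\geq\rho2^{-c_n}\text{ for all }n.\]
\end{lemma}
\begin{proof}
We may assume $B$ is closed. Fix $k$, and let $B_k$ be its projection to the levels $n\leq k$. We work downwards from $n=k$ and $E=B_k$. Suppose $E\subseteq\prod_{l\leq n}T_l$ has measure $x$. The set of $t\in T_n$ whose section $E_t$ has measure at least $x-\rho2^{-n-2}$ has $\nu_n$-measure at least $\rho2^{-n-2}$. There are at most $2^{\pi_n}$ possible sections, so one such section occurs on a set $T_n'$ with measure at least $\rho2^{-n-2-\pi_n}\geq\rho2^{-c_n}$. Continue with this section in place of $E$.

The total loss of measure is at most $\rho/2$, so the last section is nonempty, and $\prod_{n\leq k}T_n'\subseteq B_k$. Now let $k\to\infty$ along a subsequence on which each $T_n'$ is eventually constant. As $B$ is closed, it contains the limiting product.
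\end{proof}

\begin{lemma}\label{lem:positive}
If $B\subseteq K^p$ is Borel and $\mu^p(B)>0$, there is $q\leq p$ with $a^q=a^p$ and $K^q\subseteq B$. Hence any Borel property of $\dot z|_{a^p}$ which is forced by $p$ holds $\mu^p$-almost everywhere.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:product} with $T_n=S_n$. The new weights are at most $w_n+c_n+\log(1/\rho)$, which is at most $w_n^8$ for almost all $n$. Now freeze finitely many levels.
\end{proof}

\subsection{Reading names}
The numbers $D_n$ limit the weight which later conditions may use. Their only purpose is to make the following halving argument work.

\begin{lemma}\label{lem:reading}
Let $\tau$ be a name for an element of $2^\N$, and let $p\in\PP$. There are $q\leq p$ and a continuous $f:K^q\to2^\N$ such that $q$ forces $\tau=f(\dot z|_{a^q})$.
\end{lemma}
\begin{proof}
We construct a decreasing sequence of conditions, in stages $n=0,1,\dots$. During stage $n$, the levels below $n$ change only by giving constant values to new coordinates, so we can regard $\prod_{l<n}S_l$ as a fixed set, of size at most $\pi_n$. Stage $n$ has one step for each $s$ in this set and each $k\leq n$.

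At such a step, write $p$ for the current condition and $h_l=(d_l^p+D_l^p)/2$. We ask whether there is $r\leq p\wedge s$ which decides $\tau(k)$ and satisfies
\begin{equation}\label{eq:question}
a_l^r\supseteq a_l^p\quad\text{and}\quad d_l^r\leq h_l\qquad\text{for all }l\geq n.
\end{equation}
If not, we obtain the next condition by lowering $D_l$ to $h_l$ for all $l\geq n$.

If so, take such an $r$, frozen below $n$. Choose $l_0\geq n$ such that, for all $l\geq l_0$, we have $D_l^r\leq D_l^p$ and $r$ has norm at least $n$ at level $l$. The next condition $p'$ has the coordinates of $r$, and the sets $a_l^r$ and $S_l^r$ for $l\geq n$. Below $n$ it has the levels of $p$, with the new coordinates given their values in $r$. Put $D_l^{p'}=D_l^p$ for $l<l_0$ and $D_l^{p'}=D_l^r$ for $l\geq l_0$. Then $p'$ is a condition, $p'\leq p$, and $p'\wedge s\leq r$.

Apart from new constant coordinates, level $l$ does not change after stage $l$, so the sequence has a limit $q$. Active sets only increase and the $D_l$ only decrease. Properties (i), (ii), (iv) and $d_l<D_l$ pass to the limit, as does (v), which concerns three coordinates at a time.

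It remains to check the norms. Level $l$ is affected by at most $Q_l$ steps. Each of them either leaves at least half of $D_l-d_l$, or (when $l\geq l_0$) resets the norm to that of $r$. The final norm is therefore at least its value at the last reset, or its initial value if there is no reset, minus $1$. Fix $j$. A reset at a stage $n\geq j$ gives norm at least $j$. The initial condition, and the finitely many $r$ used before stage $j$, have norm at least $j$ at almost all levels. So $q$ has norm at least $j-1$ at almost all levels. Hence $q$ is a condition, and it lies below the whole sequence.

Let $O_k$ be the open set of $z\in K^q$ with an initial segment $s$ such that $q\wedge s$ decides $\tau(k)$. We claim $\mu^q(O_k)=1$. If not, Lemma \ref{lem:positive} and a further extension give $r\leq q$, deciding $\tau(k)$, such that no member of $K^r$ restricts to a member of $O_k$. Choose $n\geq k$ with $a_l^r\supseteq a_l^q$ and $D_l^r\leq D_l^q$ for all $l\geq n$. Freeze $r$ below $n$, so that $r\leq q\wedge s$ for some $s$, and consider the step for $(s,k)$ in stage $n$. Had the answer been no, we would have $d_l^r<D_l^q\leq h_l$ for all $l\geq n$, and $r$ itself would have satisfied (\ref{eq:question}). So the answer was yes, and $q\wedge s$ decides $\tau(k)$, a contradiction.

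By Lemma \ref{lem:positive} there is $q'\leq q$, with the same coordinates, such that $K^{q'}\subseteq\bigcap_kO_k$. By compactness, for each $k$ there is $n$ such that $q'\wedge s$ decides $\tau(k)$ for every $s\in\prod_{l<n}S_l^{q'}$. Let $f(z)(k)$ be the value decided by the initial segment of $z$. The conditions $q'\wedge s$ are predense below $q'$, so $q'$ and $f$ are as required.
\end{proof}

We code sequences of closed sets, and $G_\delta$ sets, by elements of $2^\N$, so that every element is a code and membership is Borel. Lemma \ref{lem:reading} then represents names for such sets by Borel families indexed by $K^q$.

\section{The failure of learning}
Fix a sample size $m$ and a rational $\eta\in(0,\frac12)$. Let $\Sigma=\Sigma_m\times2^\N$ be the space of \emph{inputs} (a sample and a seed), and let $\Pi_{z,N}$ be the law of the input for the target $C_z$ and the distribution $\theta_{z,N}$. Thus each labelled point has law
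\[\tfrac12(P_{z,N}\otimes\delta_1+\lambda_N\otimes\delta_0).\]

We shall first force a ground model input to be one on which a given rule succeeds for the target $C_{\dot z_\gamma}$. We shall then determine the rule's output using only other coordinates, and show that $\dot z_\gamma$ still has enough freedom to make this output wrong.

\subsection{Inserting a sample}
\begin{definition}
For a condition $p$ and $\gamma\in a^p$, we say $N$ is \emph{large} if, for all $n\geq N$,
\[\gamma\in a_n,\qquad D_n-d_n>2,\qquad c_n\geq m+\log(2/\eta),\]
and also
\begin{equation}\label{eq:large}
\sum_{n\geq N}2^{-c_n}<\frac\eta2,\qquad\sum_{n\geq N}W_n^{-1/2}<\frac{\eta^2}{16}.
\end{equation}
\end{definition}
Clearly almost all $N$ are large.

\begin{lemma}\label{lem:insert}
Let $N$ be large for $p$ and $\gamma$, and let $\Gamma\subseteq K^p\times\Sigma$ be a Borel set whose sections satisfy $\Pi_{z_\gamma,N}(\Gamma(z))>\eta$ for $\mu^p$-almost every $z$. Then there are $\sigma\in\Sigma$ and $q\leq p$, with $a^q=a^p$, such that $\sigma\in\Gamma(z)$ for all $z\in K^q$. Moreover, $q$ is frozen below $N$, while $a_n^q=a_n^p$ and $D_n^q-d_n^q>1$ for $n\geq N$.
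\end{lemma}
\begin{proof}
Draw $z$ from $\mu^p$, and then $\sigma$ from $\Pi_{z_\gamma,N}$. We have $\sigma\in\Gamma(z)$ with probability greater than $\eta$. The seed, the labels, the positions, and the values in the points labelled $0$ are jointly independent of $z$. Given these, the rest of $\sigma$ reveals at most $m$ cells of $z_\gamma(n)$ for each $n\geq N$. The conditional law of $z$ given $\sigma$ is therefore the product of the uniform measures on the sets $S_n^\sigma\subseteq S_n$ which match the revealed values. (For $n<N$ we have $S_n^\sigma=S_n$.)

At level $n$ there are at most $|F_n|^m$ possibilities for the revealed values, so
\[|S_n^\sigma|\geq2^{-c_n}|F_n|^{-m}|S_n|\]
except with probability at most $2^{-c_n}$. By (\ref{eq:large}), we can fix $\sigma$ such that this holds for all $n\geq N$, and $\{z:\sigma\in\Gamma(z)\}$ has conditional probability greater than $\eta/2$. Apply Lemma \ref{lem:product} to this set, with $T_n=S_n^\sigma$, and freeze the levels below $N$. For $n\geq N$, the new weight is at most
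\[w_n+(m+2)c_n+\log(2/\eta)\leq w_n^8.\qedhere\]
\end{proof}

\subsection{Preparing a condition}
We wish to combine a condition with an extension of a copy of itself. The two will be forced to agree in certain cells, and we must ensure that this is compatible with Definition \ref{def:condition}(v).

Given a condition and $b\subseteq a$, write $e=a\setminus b$, $b_n=b\cap a_n$ and $e_n=e\cap a_n$. The \emph{fibres} of $S_n$ are its sections in $Z_n^{e_n}$ over the points of $Z_n^{b_n}$.

\begin{definition}\label{def:prepared}
A condition is \emph{prepared over $b$ from level $N$} if it is frozen below $N$, there is an involution $\alpha\mapsto\bar\alpha$ of $e$ with no fixed point, and for each $n\geq N$ some cells in $e_n\times J_n$ are designated as \emph{pinned}, such that
\begin{enumerate}[(a)]
\item pinned cells are constant on $S_n$ and, for every $\alpha\in e$,
\[A(\alpha,\bar\alpha)=^*\{(n,i):(\alpha,i)\text{ is pinned at level }n\},\]
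\item each nonempty fibre of $S_n$ has density at least $2^{-w_n^4}$, and
\item within each nonempty fibre, each unpinned cell takes each value with frequency at most $2|F_n|^{-1/2}$.
\end{enumerate}
\end{definition}

The first part of the following proof is a density increment argument, of the kind used by G\"o\"os et al.\ \cite{GLMWZ}.

\begin{lemma}\label{lem:prepare}
Let $p$ be frozen below $N$, with $D_n-d_n>1$ for $n\geq N$, and let $b\subseteq a^p$. Then there is $q\leq p$, prepared over $b$ from level $N$, with $a_n^q\supseteq a_n^p$ for all $n$. The new coordinates can be chosen outside any given set of size $\cont$.
\end{lemma}
\begin{proof}
Let $g=a^p\setminus b$. Fix $n\geq N$, and write $w=w_n^p$, $f=|F_n|$ and $g_n=g\cap a_n^p$, so that $\log f\leq w$. The set $U\subseteq Z_n^{b_n}$ of points whose fibres have density at least $2^{-w-1}$ itself has density at least $2^{-w-1}$.

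Treat each of these fibres as follows. If some unpinned cell takes some value with frequency at least $f^{-1/2}$ in the current set, pin the cell, keep only the elements with that value, and repeat. Each such move multiplies the density of the current set, within the subcube determined by the pinned values, by at least $f^{1/2}\geq2$. We therefore stop after at most $w+1$ moves, with a set whose density in $Z_n^{g_n}$ is at least
\[2^{-w-1}f^{-(w+1)/2}\geq2^{-w^3}.\]
The number of possible patterns of pinned cells and values is at most
\[(1+|g_n||J_n|f)^{w+1}\leq f^{2(w+1)}\leq2^{w^3}.\]
So one pattern occurs over a set $U'\subseteq U$ of density at least $2^{-w-1-w^3}$. Keep only the reduced fibres over $U'$. Any cell of $g_n\times J_n$ which was constant on $S_n^p$ has been pinned.

Now take a new coordinate $\bar\alpha$ for each $\alpha\in g$. It is active exactly when $\alpha$ is, and has an arbitrary constant value at other levels. For $\alpha\in g_n$, if $(\alpha,i)$ is pinned then pin $(\bar\alpha,i)$ to the same value, and otherwise let $(\bar\alpha,i)$ vary freely. Discard the elements in which one of these free cells agrees with another active cell in the same position. From each fibre we discard a fraction at most $2w^2|J_n|/f\leq\frac12$. This gives (c). It also gives (b), as the fibres have density at least $2^{-w^3-1}f^{-w-1}\geq2^{-w^4}$ and the new weight is at least $w$. The new weight is at most $w^8$, so we can keep the numbers $D_n$.

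By (iv) for $p$ and our construction, an unpinned cell of $e_n\times J_n$ never agrees with another active cell in the same position. If a pinned cell agrees with a cell of $b_n\times J_n$ in the same position, then the latter is constant, again by (iv) for $p$. Thus (iv) holds, as does (a). Finally, for $\alpha\in g$ and $\beta\in a^p\setminus\{\alpha\}$,
\[A(\bar\alpha,\beta)=^*A(\alpha,\beta)\subseteq^*A(\alpha,\bar\alpha),\]
and if $\beta\in g$ then $A(\bar\alpha,\bar\beta)=^*A(\alpha,\beta)$. So the chains of $\alpha$ and $\bar\alpha$ both consist of the old chain of $\alpha$ together with the top element $A(\alpha,\bar\alpha)$, while the chains of members of $b$ are unchanged. This proves (v).
\end{proof}

\subsection{Amalgamation}
A \emph{copy of $q$ over $b$} is a condition obtained by renaming the coordinates in $e$, using an injection $\alpha\mapsto\alpha'$ from $e$ into $\kappa\setminus a^q$.

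\begin{lemma}\label{lem:amalgam}
Let $q$ be prepared over $b$ from level $N$, where $N$ satisfies (\ref{eq:large}), and let $\gamma\in e_n$ for all $n\geq N$. Let $q'$ be a copy of $q$ over $b$, and let $r\leq q'$ satisfy $a^r\cap e=\emptyset$. Then for any Borel set $H\subseteq K^r\times\Omega$ there is a common extension $t$ of $q$ and $r$ such that, for all $z\in K^t$,
\begin{equation}\label{eq:blind}
\big|P_{z_\gamma,N}(H(z|_{a^r}))-\lambda_N(H(z|_{a^r}))\big|<\eta.
\end{equation}
\end{lemma}
\begin{proof}
Define a measure $\nu_n$ on $Z_n^{a^r\cup e}$ as follows. Choose $s$ uniformly from $S_n^r$, and then choose the coordinates in $e$ uniformly among those which extend $s|_b$ to a member of $S_n^q$. This is possible as $S_n^q$ and $S_n^{q'}$ have the same projection to $b$. Let $z$ have law $\nu=\prod_n\nu_n$.

\emph{Collisions are rare.} Say there is a collision at level $n\geq N$ if an unpinned cell $(\alpha,i)$, with $\alpha\in e_n$, agrees with a cell $(\beta,i)$, with $\beta\in a_n^r$. By (c), this has probability at most
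\[2|J_n||e_n||a_n^r||F_n|^{-1/2}\leq2W_n^{-6}.\]
The probability that there is any collision is therefore less than $\frac14$.

\emph{Inequality (\ref{eq:blind}) usually holds.} Condition on $z|_{a^r}$, and write $H$ for the corresponding section. The variables $z_\gamma(n)$, $n\geq N$, remain independent, and by (b) each has entropy at least $|J_n|\log|F_n|-W_n$. Split $J_n$ into pairs. By subadditivity of entropy, the amounts by which the entropies of the corresponding pairs of values fall short of $2\log|F_n|$ sum to at most $W_n$. Averaging over all splittings, the mean shortfall for a random pair of distinct positions is at most $2W_n/|J_n|=2/W_n$.

This shortfall is the relative entropy with respect to the uniform law on $F_n^2$. By the inequalities of Pinsker and Jensen, the mean total variation distance from the uniform law is at most $W_n^{-1/2}$. Two independent positions coincide with probability $W_n^{-2}$. Consequently, if we draw $z_\gamma$ from its conditional law, and then draw $x_1,x_2$ independently from $P_{z_\gamma,N}$, the law of $(x_1,x_2)$ is within total variation distance
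\[\sum_{n\geq N}2W_n^{-1/2}<\eta^2/8\]
of $\lambda_N\otimes\lambda_N$. The function $(I_H(x_1)-\lambda_N(H))(I_H(x_2)-\lambda_N(H))$ is bounded by $1$, and has mean zero under $\lambda_N\otimes\lambda_N$. Taking its expectation gives
\[E\big[(P_{z_\gamma,N}(H)-\lambda_N(H))^2\,\big|\,z|_{a^r}\big]\leq\eta^2/4.\]
So (\ref{eq:blind}) fails with probability at most $\frac14$.

\emph{The condition $t$.} The set of $z$ which satisfy (\ref{eq:blind}) and have no collisions has $\nu$-measure greater than $\frac12$. Apply Lemma \ref{lem:product}, with $T_n$ the support of $\nu_n$, to find a product $\prod_nS_n^t$ inside this set with $\nu_n(S_n^t)\geq2^{-c_n-1}$. Put
\[a^t=a^r\cup e,\qquad a_n^t=a_n^r\cup e_n,\qquad D_n^t=D_n^r.\]
Properties (i) and (ii) of Definition \ref{def:condition} are clear. By (b), the density of $\nu_n$ with respect to the uniform measure on $Z_n^{a_n^t}$ is at most $2^{w_n^r+(w_n^q)^4}$. For almost all $n$ we have $w_n^q=w_n^{q'}\leq w_n^r$, and hence
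\[w_n^t\leq w_n^r+(w_n^q)^4+c_n+1\leq(w_n^r)^8.\]
This gives (iii), except at finitely many levels.

For (iv), take $n\geq N$ with $a_n^r\supseteq a_n^{q'}$. We need only consider an agreement between $(\alpha,i)$ and $(\beta,i)$ with $\alpha\in e_n$ and $\beta\in a_n^r$. As there are no collisions, $(\alpha,i)$ is pinned, so it has the same constant value as $(\alpha',i)$. Then $(\beta,i)$ is constant, either because $\beta=\alpha'$ or by (iv) for $r$.

For (v), fix $\alpha\in e$, and let $\alpha''$ be the copy of $\bar\alpha$. By (a) and the previous paragraph, if $\beta\in a^r\setminus\{\alpha',\alpha''\}$ then $\alpha$ agrees with $\beta$, up to a finite set, exactly where $\alpha'$, $\alpha''$ and $\beta$ all agree. That is,
\[A^t(\alpha,\beta)=^*A^r(\alpha',\alpha'')\cap A^r(\alpha',\beta)=^*A^r(\beta,\alpha')\cap A^r(\beta,\alpha'').\]
Chains are closed under finite intersections, so this set already belongs to the chains of both $\alpha'$ and $\beta$ in $r$. The same is true if $\beta\in\{\alpha',\alpha''\}$, when $A^t(\alpha,\beta)=^*A^r(\alpha',\alpha'')$. For $\beta\in e\setminus\{\alpha\}$ we have $A^t(\alpha,\beta)=^*A^r(\alpha',\beta')$. So the chains of members of $a^r$ are unchanged, and the agreement sets of $\alpha$ all lie in the chain of $\alpha'$.

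After freezing finitely many levels, $t$ is a condition, and clearly $t\leq r$. Members of $K^t$ restrict to members of $K^q$. For almost all $n$ we have $b_n\subseteq a_n^r$ and $D_n^r\leq D_n^{q'}=D_n^q$. Hence $t\leq q$.
\end{proof}

\subsection{Independence}
We can now combine these constructions.

\begin{theorem}\label{thm:negative}
In any generic extension by $\PP$, the class $\Cl$ consists of $F_\sigma$ sets, has VC dimension one, and has the following property. For every learning rule $\Lr$, every $m$ and every $\eta>0$, there are a target $C\in\Cl$ and a distribution $\theta$ such that, on samples of size $m$, the event
\[\theta^*(\Lr(\sigma)\triangle C)\leq\tfrac12-\eta\]
has inner probability at most $\eta$. In particular, no rule learns $\Cl$.
\end{theorem}
\begin{proof}
The stated property implies that $\Cl$ has more than one member, so by Lemma \ref{lem:dimension} it is all we need to prove. Suppose $p$ forces it to fail for $\dot\Lr$, $m$ and $\eta$. We may take $\eta\in(0,\frac12)$ rational, and assume every condition forces $\dot\Lr$ to be a learning rule.

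Work in the ground model. For a sufficiently large regular $\chi$, take an elementary submodel $M$ of $H(\chi)$ which has size $\cont$, is closed under countable sequences, and contains $\kappa$, $\PP$ and $\dot\Lr$. Fix $\gamma\in\kappa\setminus M$. For each $N$ there is a name $\dot\Gamma_N$ for a compact subset of $\Sigma$ such that $p$ forces
\begin{itemize}
\item $\Pi_{\dot z_\gamma,N}(\dot\Gamma_N)>\eta$, and
\item on $\dot\Gamma_N$, the output of $\dot\Lr$ has error at most $\frac12-\eta$ for $C_{\dot z_\gamma}$ and $\theta_{\dot z_\gamma,N}$.
\end{itemize}
Extending $p$, and using Lemma \ref{lem:reading}, we may assume that $\gamma\in a^p$ and that $p$ forces $\dot\Gamma_N=\Gamma_N(\dot z|_{a^p})$ for all $N$, where each $\Gamma_N\subseteq K^p\times\Sigma$ is Borel. Now fix $N$ large for $p$ and $\gamma$. By Lemma \ref{lem:positive}, $\Gamma_N$ satisfies the hypothesis of Lemma \ref{lem:insert}. We obtain a ground model input $\sigma$, and an extension of $p$ which forces $\sigma\in\dot\Gamma_N$. By Lemma \ref{lem:prepare}, this has an extension $q$ which is prepared over $b=a^p\cap M$ from level $N$, with $a^q\cap M=b$ and with $\gamma$ active at all levels $n\geq N$.

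As $\kappa\cap M$ is uncountable, there is a copy $q'$ of $q$ over $b$ whose coordinates all lie in $M$. By closure under countable sequences, both $q'$ and $\sigma$ belong to $M$. So $M$ contains a name $\dot H$ for a $G_\delta$ set with
\[\dot H\supseteq\dot\Lr(\sigma),\qquad\lambda_N(\dot H)=\lambda_N^*(\dot\Lr(\sigma)).\]
By Lemma \ref{lem:reading} and elementarity, there are $r\leq q'$ in $M$ and a Borel set $H\subseteq K^r\times\Omega$ such that $r$ forces $\dot H=H(\dot z|_{a^r})$. The countable set $a^r$ is contained in $M$, so is disjoint from $a^q\setminus b$. Let $t$ be given by Lemma \ref{lem:amalgam}.

Pass to an extension by a generic filter containing $t$, and write $C$, $P$, $\theta$ and $H$ for the values of $C_{\dot z_\gamma}$, $P_{\dot z_\gamma,N}$, $\theta_{\dot z_\gamma,N}$ and $\dot H$. Let $B\supseteq\Lr(\sigma)\triangle C$ be Borel. As $B\supseteq C\setminus H$, we have $P(B)\geq1-P(H)$. As $B\cup C\supseteq\Lr(\sigma)$, we have $\lambda_N(B)\geq\lambda_N(H)$. By (\ref{eq:blind}),
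\[\theta(B)\geq\tfrac12\big(1-P(H)+\lambda_N(H)\big)>\tfrac12-\tfrac\eta2.\]
So $\Lr(\sigma)$ has error at least $\frac12-\frac\eta2$. However, $t\leq q$ forces $\sigma\in\dot\Gamma_N$, so the error is at most $\frac12-\eta$, a contradiction.
\end{proof}

\begin{theorem}
If ZFC is consistent, then the statement `every class of Borel subsets of a standard Borel space with finite VC dimension is PAC learnable' is independent of ZFC. This is so whether or not rules are required to be proper, deterministic or of measurable error, and remains so if we consider only classes of $F_\sigma$ subsets of Cantor space with VC dimension one.
\end{theorem}
\begin{proof}
The continuum hypothesis implies $\covM=\cont$, and then every version of the statement holds, by Lemma \ref{lem:aggregate} and Theorem \ref{thm:positive}. By Theorem \ref{thm:negative}, every version fails after forcing with $\PP$.
\end{proof}

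\section{Conclusion}
We have treated the construction of a learning rule as an aggregation problem for a nondominated family of sample laws. When these laws admit a suitable system of disjoint supports, hypotheses can be glued together with no loss in the classical bound, and such a system always exists if $\covM=\cont$.

Consistently, however, there is a class of Borel sets of dimension one for which no rule succeeds, and for which the Hahn property therefore fails. Some regularity of the class as a whole, or some additional axiom, is thus needed even to know that a learning rule exists. We have not determined whether a class with this property can consist of closed sets.

\begin{thebibliography}{99}
\bibitem{BS} T. Bartoszy\'nski and S. Shelah. Closed measure zero sets. \emph{Ann. Pure Appl. Logic}, 58:93--110, 1992.

\bibitem{BD} S. Ben-David. 2 notes on classes with Vapnik--Chervonenkis dimension 1. arXiv:1507.05307, 2015.

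\bibitem{BHMSY} S. Ben-David, P. Hrube\v{s}, S. Moran, A. Shpilka and A. Yehudayoff. Learnability can be undecidable. \emph{Nature Machine Intelligence}, 1:44--48, 2019.

\bibitem{BMM} S. Ben-David, F. Mansouri and A. Mehrotra. Deterministic proper positive-only learning is independent of ZFC. arXiv:2611.29737, 2026.

\bibitem{BEHW} A. Blumer, A. Ehrenfeucht, D. Haussler and M. K. Warmuth. Learnability and the Vapnik--Chervonenkis dimension. \emph{J. ACM}, 36(4):929--965, 1989.

\bibitem{CFR} M. J. de Arruda Campos, G. Fernandes and V. de Oliveira Rodrigues. A Borel concept class of VC dimension one with a non-PAC consistent learner in ZFC. arXiv:2608.30246, 2026.

\bibitem{Cohen} S. N. Cohen. Quasi-sure analysis, aggregation and dual representations of sublinear expectations in general spaces. \emph{Electron. J. Probab.}, 17, 2012. Numbering follows the 2011 arXiv preprint.

\bibitem{DD} M. Durst and R. M. Dudley. Empirical processes, Vapnik--Chervonenkis classes and Poisson processes. \emph{Probab. Math. Statist.}, 1:109--115, 1980.

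\bibitem{GLMWZ} M. G\"o\"os, S. Lovett, R. Meka, T. Watson and D. Zuckerman. Rectangles are nonnegative juntas. \emph{SIAM J. Comput.}, 45(5):1835--1869, 2016.

\bibitem{Gupta} D. Gupta. Null measurability at the symmetrization interface in VC learning. arXiv:2604.25028, 2026.

\bibitem{KS} J. Kellner and S. Shelah. Creature forcing and large continuum: the joy of halving. \emph{Arch. Math. Logic}, 51:49--70, 2012.

\bibitem{KW} L. S. Krapp and L. Wirth. Measurability in the fundamental theorem of statistical learning. arXiv:2410.10243, 2024.

\bibitem{Kunen} K. Kunen. \emph{Set Theory: An Introduction to Independence Proofs}. North-Holland, 1980.

\bibitem{Pestov} V. Pestov. PAC learnability versus VC dimension: a footnote to a basic result of statistical learning. arXiv:1104.2097, 2011.

\bibitem{RS} A. Ros{\l}anowski and S. Shelah. Norms on possibilities I: forcing with trees and creatures. \emph{Mem. Amer. Math. Soc.}, 141(671), 1999.

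\bibitem{VC} V. N. Vapnik and A. Ya. Chervonenkis. On the uniform convergence of relative frequencies of events to their probabilities. \emph{Theory Probab. Appl.}, 16(2):264--280, 1971.
\end{thebibliography}
\end{document}
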